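\documentclass{article}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\begin{document}

\title{Densities for stochastic reaction-diffusion equations\\
with arbitrary spatial covariance}
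\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve a reaction-diffusion equation with multiplicative Wiener
noise on a smooth bounded domain of $\R^d$. Marinelli and
Quer-Sardanyons showed that $u(t,x)$ has a density if the diffusion
coefficient is bounded away from zero, the covariance preserves
positivity, and a small-time lower bound holds at $x$. We show that the
third condition is superfluous. If the second is dropped too, every
non-zero noise still produces a density for all $x$ outside countably
many Lipschitz hypersurfaces, and an exceptional hypersurface can occur.
The first condition can then be replaced by a necessary and sufficient
one, at no cost if $d\leq4$ and under more integrability of the noise
otherwise. The proofs apply the strong maximum principle and almost sure
unique continuation to the Malliavin derivative.
\end{abstract}

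\section{Introduction}
Let $G\subset\R^d$, $d\geq2$, be a smooth bounded domain, and let $u$ be
the mild solution to
\begin{equation}\label{eq:0}
du+Au\,dt=f(u)\,dt+\sigma(u)B\,dW,\qquad u(0)=u_0.
\end{equation}
Here $A$ is a self-adjoint elliptic operator with Dirichlet conditions,
$f$ and $\sigma$ are locally Lipschitz, $W$ is a cylindrical Wiener
process on $L^2(G)$, and $B$ is $\gamma$-Radonifying into $L^q(G)$ for
some $q>d$ (see \S\ref{sec:set}). We ask for which $(t,x)$ the random
variable $u(t,x)$ has a density.

Marinelli and Quer-Sardanyons \cite[theorem~4.1]{MQ} obtained one under
three conditions: $\inf|\sigma|>0$; the covariance $Q=BB^*$ preserves
positivity; and the heat kernel $K$ of $A$ satisfies
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\delta^{-2\beta}\int_0^\delta
\norm{B^*K_r(x,\cdot)}_{L^2}^2\,dr=\infty
\end{equation}
for a suitable $\beta<1$. The last condition requires the noise to act
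arbitrarily close to $x$.

We remove these conditions. Let $\bar u$ solve the equation without
noise, and let $t_0$ be the infimum of the times at which
$\sigma(\bar u)B\neq0$. Until $t_0$ the solution is deterministic, so
$t>t_0$ is necessary for a density. Theorem~\ref{thm:main} gives the
following converses for $t>t_0$.
\begin{itemize}
\item If $\sigma$ does not change sign and $Q$ preserves positivity,
then $u(t,x)$ has a density for \emph{every} $x$. In particular,
\eqref{eq:small} can be deleted from the theorem of \cite{MQ}.
\item If $\sigma$ has no zeros and $Q$ is \emph{arbitrary}, then
$u(t,x)$ has a density for all $x$ outside a countable union of
Lipschitz hypersurfaces. Codimension one is optimal.
\item The latter conclusion holds for arbitrary $\sigma$ as well,
provided $q>2d-4$. This is no restriction if $d\leq4$.
\end{itemize}
The noise may, for example, have rank one, change sign, and be supported
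far from $x$. The restriction in the third statement is discussed in
remark~\ref{rmk:gap}. Regularity of the density is not studied here.

Criteria of the form $t>t_0$ go back to Pardoux and Zhang \cite{PZ}, for
space-time white noise on an interval. Chen and Huang \cite{CH} proved
one on $\R^d$, without drift, for homogeneous noise with non-negative
correlation. Salins and Tindel \cite{ST} treated one-sided Lipschitz
drifts on $\R^d$, with such a noise and $\inf\sigma>0$. On bounded
domains, Marinelli \cite{M} improved the differentiability results of
\cite{MQ}. We know of no earlier result for an arbitrary covariance.
Deducing non-degeneracy from positivity of the linearized equation is an
idea of \cite{PZ}; see also \cite{CFG}. Unique continuation and backward
uniqueness for deterministic PDEs were recently used to obtain densities
for backward SDEs in \cite{BS}.

Most of the work concerns the linear equation satisfied by the Malliavin
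derivative (\S\ref{sec:lin}). An exponential substitution, of the kind
used in \cite{HL}, turns it into a random PDE. This gives strict
positivity and a local polynomial expansion. We then prove backward
uniqueness and strong unique continuation. The stochastic results of
\cite{BR,BN,LL} need more regular noise coefficients, and the theorem of
Koch and Tataru \cite{KT} would apply to the random PDE only for
$q\geq d+2$. We therefore prove a Carleman estimate that accepts a
right-hand side as rough in time as white noise. The self-similar
variables, the convex weights and the use of spectral projection bounds
are taken from \cite{Es,KT}. In \S\ref{sec:Lip} we pass from the random
zero set of the Malliavin derivative to a deterministic exceptional set,
and in \S\ref{sec:loc} we localize.

\section{Setting and well-posedness}\label{sec:set}
\subsection{Assumptions and notation}
We write $L^r=L^r(G)$ and $\norm{\cdot}_r$ for its norm. A norm without
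subscript is an $L^2$ norm, and $\lesssim$ denotes an inequality up to a
multiplicative constant.

\begin{hyp}\label{h:1}
The domain $G$ is connected, and $A=-\dv(a\nabla)+a_0$ with Dirichlet
conditions. The coefficients are smooth on $\overline G$, the matrix $a$
is symmetric and positive definite, and $a_0\geq0$.
\end{hyp}
\begin{hyp}\label{h:2}
$B\in\gamma(L^2,L^q)$ with $d<q<\infty$, $u_0\in C(\overline G)$, and
$f,\sigma\colon\R\to\R$ are locally Lipschitz.
\end{hyp}

Let $S$ be the semigroup generated by $-A$. Fix an orthonormal basis
$(e_k)$ of $L^2$ and set
\[
b_k:=Be_k,\qquad b:=\Bigl(\sum_kb_k^2\Bigr)^{1/2},\qquad
\frac1{q_*}:=\frac12-\frac1q .
\]
The assumption on $B$ means that $b\in L^q$. Hence the Hilbert--Schmidt
norm on $L^2$ satisfies
$\norm{\phi B}_{HS}\leq\norm b_q\norm\phi_{q_*}$. We denote by $\cR$ the
closure in $L^q$ of the range of $B$.

A \emph{solution} is an adapted mild solution whose paths are bounded
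and continuous on $[0,T]\times G$. For Lipschitz coefficients it exists
and is unique. Solutions to two equations whose coefficients agree on
$[-n,n]$ coincide until they leave that interval (see \cite{NVW1}).

\begin{hyp}\label{h:3}
Equation \eqref{eq:0} has a solution $u$ on $[0,T]$, and the same
equation with $B=0$ has a solution $\bar u$ on $[0,T]$.
\end{hyp}
This holds in the setting of \cite{MQ}, where $f$ is a polynomial of odd
degree with negative leading coefficient and $\sigma$ has linear growth
\cite[proposition~2.5]{MQ}. We use no other growth condition.

\subsection{The activation time}
With the convention $\inf\emptyset=T$, set
\[
t_0:=\inf\{t\in[0,T]:\ \sigma(\bar u(t))B\neq0\}.
\]
If $\sigma$ has no zeros and $B\neq0$, then $t_0=0$.

\begin{lemma}\label{lm:act}
One has $u=\bar u$ on $[0,t_0]$. If $t>t_0$, then almost surely
$\sigma(u)b\neq0$ on a subset of $(0,t)\times G$ of positive measure.
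\end{lemma}
\begin{proof}
The first claim follows from uniqueness. On the event that
$\sigma(u)b=0$ a.e.\ on $(0,t)\times G$, the stochastic convolution
vanishes on $[0,t]$. On this event $u=\bar u$ on $[0,t]$, by
deterministic uniqueness. If it has positive probability, then the
continuous $L^q$-valued function $\sigma(\bar u)b$ vanishes on $[0,t]$,
so that $t\leq t_0$.
\end{proof}

\section{Linear equations}\label{sec:lin}
Let $F$ and $\Sigma$ be bounded progressively measurable random fields,
and let $g$ be a bounded progressively measurable $L^q$-valued process.
The equation
\begin{equation}\label{eq:lin}
dv+Av\,dt=(Fv+g)\,dt+\Sigma vB\,dW,\qquad v(0)=0,
\end{equation}
has a unique solution, obtained by the usual fixed-point argument. Its
paths belong to $C([0,T]\times\overline G)\cap L^2(0,T;H^1_0)$, and
$\E\sup|v|^2<\infty$. In this section we absorb $a_0$ into $F$, so that
$A=-\dv(a\nabla)$.

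\subsection{Reduction to a random PDE}
Let $Z(t):=\int_0^tS(t-r)\Sigma(r)B\,dW(r)$, which is continuous on
$[0,T]\times\overline G$. On $L^q$ the operator $A$ has a bounded
$H^\infty$-calculus of angle less than $\pi/2$, and the domain of
$A^{1/2}$ is $W^{1,q}_0$. Stochastic maximal regularity
\cite[theorem~1.1]{NVW2} therefore gives $\nabla Z\in L^p(0,T;L^q)$
almost surely, for every $p<\infty$. Fix $p$ such that
$\eps_0:=1-2/p-d/q>0$.

Almost surely, $w:=e^{-Z}v$ is a weak solution to
\begin{equation}\label{eq:w}
\partial_tw=\dv(a\nabla w)+U\cdot\nabla w+Vw+\tilde g,
\end{equation}
where
\[
U:=2a\nabla Z,\qquad V:=a\nabla Z\cdot\nabla Z+F-\tfrac12\Sigma^2b^2,
\qquad\tilde g:=e^{-Z}g .
\]
To see this, mollify $v$ and $Z$ in space, apply It\^o's formula
pointwise, and integrate against a test function. The mollified
functions converge locally uniformly, while their gradients and their
noise coefficients converge locally in $L^2$. In the limit the two
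stochastic integrals cancel, and \eqref{eq:w} remains.

Set $\Theta:=|U|+|V|^{1/2}\in L^p(0,T;L^q)$ and
$\norm\phi_{\mathcal V}:=\norm\phi_{L^\infty L^2}+\norm{\nabla\phi}_{L^2L^2}$.
If $\phi$ vanishes on the lateral boundary of a cylinder of duration
$\ell$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:GN}
\norm{\Theta\phi}_{L^2L^2}\lesssim\ell^{\eps_0/2}\norm\phi_{\mathcal V}.
\end{equation}

Since $\eps_0>0$, the theory of Aronson and Serrin \cite{Ar,AS} applies
to \eqref{eq:w} path by path. We use the following facts from it. For
$\tilde g\in L^2(0,T;L^q)$ there is a unique weak solution with zero
initial and boundary data. It is continuous on $[0,T]\times G$, it is
non-negative if $\tilde g$ is, and
\[
\norm w_{\mathcal V}\lesssim\norm{\tilde g}_{L^1L^2},\qquad
\sup|w|\lesssim\norm{\tilde g}_{L^2L^q}.
\]
Where $\tilde g=0$, solutions satisfy Caccioppoli's inequality, the local
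$L^2$--$L^\infty$ and H\"older estimates and, if non-negative, Harnack's
inequality. The constants are random, but uniform over small cylinders.

For \emph{any} $g\in L^2(0,T;L^q)$ we can now define $Jg:=e^Zw$, with $w$
the solution just described. Thus $J$ is a random bounded linear operator
into $C_b([0,T]\times G)$, and the solution to \eqref{eq:lin} is almost
surely $Jg$.

\begin{lemma}\label{lm:J}
Almost surely, the following hold for all $g\in L^2(0,T;L^q)$ and
$t\in(0,T]$.
\begin{itemize}
\item[\emph{(a)}] $Jg$ vanishes on $[0,t]\times G$ if and only if $g$
vanishes a.e.\ there.
\item[\emph{(b)}] If $g\geq0$ and $g$ is not a.e.\ zero on
$(0,t)\times G$, then $Jg(t,x)>0$ for all $x\in G$.
\item[\emph{(c)}] If $g\in C([0,T];L^q)$ and $g(t)\neq0$, then
$J(1_{[s,t]}g)(t)\neq0$ for all $s<t$ close to $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:w} and uniqueness.

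For (b), use (a) to choose $s<t$ with $Jg(s)\neq0$. The function
$e^{-Z}J(1_{[0,s]}g)$ is non-negative, is not zero at time $s$, and solves
the homogeneous equation afterwards. By Harnack's inequality and
connectedness it is positive on $\{t\}\times G$. It remains to note that
$Jg\geq J(1_{[0,s]}g)$.

For (c), let $w=e^{-Z}J(1_{[s,t]}g)$, so that
$\norm w_{\mathcal V}\lesssim t-s$. Test \eqref{eq:w} with
$\phi\in C_c^\infty(G)$. By \eqref{eq:GN},
\[
\Bigl|\ip{w(t)}\phi-\int_s^t\ip{\tilde g(r)}\phi\,dr\Bigr|
\lesssim\norm w_{\mathcal V}\,
\norm[\big]{|\nabla\phi|+\Theta|\phi|}_{L^2((s,t)\times G)}=o(t-s).
\]
Hence $w(t)/(t-s)$ converges to $\tilde g(t)\neq0$ as a distribution.
\end{proof}

\subsection{Local expansion}
In the rest of this section, $0<t_1<t\leq T$ are fixed and $v$ solves
\eqref{eq:lin} with $g=0$ after time $t_1$. We call $v$ \emph{flat at
$x_0\in G$} if, for every $n$, the supremum of $|v|$ over
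$\cQ_r:=(t-r^2,t]\times\{|x-x_0|<r\}$ is $O(r^n)$. The next lemma is a
version of a classical expansion (cf.~\cite{AV}).

\begin{lemma}\label{lm:exp}
Almost surely, at every $x_0\in G$ where $v$ is not flat there is a
homogeneous polynomial $\pi\neq0$ such that
$v(t,x_0+x)=\pi(x)+o(|x|^{\deg\pi})$.
\end{lemma}
\begin{proof}
Since $Z$ is continuous, it suffices to treat $w$. After an affine change
of variables, $(t,x_0)$ is the origin and $a(0)=I$. Let $|\cdot|_r$
denote the root mean square over $\cQ_r$.

Suppose that $\sup_{\cQ_r}|w|=O(r^\gamma)$, which is true for $\gamma=0$.
By the Caccioppoli and H\"older inequalities, $\nabla w$ and $\Theta w$
are $O(r^{\gamma+d/2})$ in $L^2(\cQ_r)$. Let $\phi$ solve
\[
\partial_t\phi-\Delta\phi=\dv((a-I)\nabla w)+U\cdot\nabla w+Vw
\]
in $\cQ_r$, with zero data on the parabolic boundary. Testing with $\phi$
and using \eqref{eq:GN}, we get
$\norm\phi_{\mathcal V}\lesssim r^{\gamma+\eps_0+d/2}$. Thus $w-\phi$ is
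caloric in $\cQ_r$, and $|\phi|_r\lesssim r^{\gamma+\eps_0}$.

Choose a non-integer $\gamma'\in[\gamma+\eps_0/2,\gamma+\eps_0]$, and let
$n=\lfloor\gamma'\rfloor$. Let $e(r)$ be the $|\cdot|_r$-distance from $w$
to the caloric polynomials of parabolic degree at most $n$. Taylor's
formula and the interior estimates for caloric functions yield
\[
e(\lambda r)\leq C\lambda^{n+1}e(r)+C_\lambda r^{\gamma'},
\qquad0<\lambda\leq1/2 .
\]
Fixing $\lambda$ with $C\lambda^{n+1}\leq\lambda^{\gamma'}/2$ and
iterating, we obtain $e(r)=O(r^{\gamma'})$. The coefficients of degree $j$
of the minimizers at scales $r$ and $r/2$ then differ by
$O(r^{\gamma'-j})$. So the minimizers converge to a caloric polynomial
$\pi_*$ with $|w-\pi_*|_r=O(r^{\gamma'})$.

If $\pi_*=0$, the $L^2$--$L^\infty$ estimate lets us start again with
$\gamma'$ in place of $\gamma$. Since $w$ is not flat, we eventually find
$\pi_*\neq0$. Let $\pi_j$ be its lowest non-zero homogeneous part, of
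parabolic degree $j$. Then $r^{-j}w(r^2\cdot,r\,\cdot)\to\pi_j$ in
$L^2(\cQ_2)$, hence uniformly on $\cQ_1$ by the H\"older estimate.
Finally $\pi_j(0,\cdot)\neq0$, because a caloric polynomial is determined
by its values at one time.
\end{proof}

\subsection{A Carleman estimate}
We begin with a consequence of known spectral cluster bounds.

\begin{lemma}\label{lm:cl}
Let $L$ be $-\Delta$ on $\R^d$ or, if $q>2d-4$, a positive multiple of
$A$ on $G$. There is $\theta\in(0,1/2)$ such that, uniformly in
$\tau\geq1$ and $E\leq2\tau$,
\[
\norm\phi_{q_*}\lesssim\norm\phi^{1-\theta}
\bigl(\sqrt\tau\norm\phi+\norm{(L-E)\phi}\bigr)^\theta .
\]
\end{lemma}
\begin{proof}
The projections $\Pi_j:=1_{[j-1,j)}(\sqrt L)$, $j\geq1$, satisfy
\begin{equation}\label{eq:SS}
\norm{\Pi_j}_{L^2\to L^r}\lesssim j^{d(1/2-1/r)-1/2},\qquad r\geq r_d .
\end{equation}
On $\R^d$ this is the Stein--Tomas theorem \cite[chapter~IX]{St}, with
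$r_d=2(d+1)/(d-1)$. On $G$ it is due to Smith and Sogge
\cite[theorems~1.1 and~7.1]{SS}, with $r_2=8$, $r_3=5$, and $r_d=4$ for
$d\geq4$.

It follows that $\norm{\Pi_j}_{L^2\to L^{q_*}}\lesssim j^\varsigma$ for
some $\varsigma\in[0,1/2)$. Indeed, if $q_*\geq r_d$, the exponent is
$d/q-1/2$. Otherwise we interpolate with $r=2$. On $\R^d$ this gives at
most $(d-1)/(2d+2)$. On $G$ it gives at most $1/4$ if $d=2$, at most
$2/5$ if $d=3$, and $(d-2)/q$ if $d\geq4$.

Let $\lambda=\sqrt{E^+}$ and $\theta\in(1/4+\varsigma/2,1/2)$. On the
range of $\Pi_j$ one has $\sqrt\tau+|L-E|\gtrsim j(1+|j-\lambda|)$. By the
Cauchy--Schwarz inequality,
\[
\norm\phi_{q_*}^2\lesssim
\Bigl(\sum_jj^{2\varsigma-2\theta}(1+|j-\lambda|)^{-2\theta}\Bigr)
\norm{(\sqrt\tau+|L-E|)^\theta\phi}^2 .
\]
The sum is bounded uniformly in $\lambda$, because $\theta>\varsigma$ and
$4\theta-2\varsigma>1$. H\"older's inequality for the spectral measure
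concludes the proof.
\end{proof}

Let $\kappa\in(0,1]$ and $\tau\geq1$, and define $h$ by
\[
h(0)=0,\qquad h'(s)=\tau(2-e^{-\kappa s}).
\]
Let $(L_s)_{s\geq0}$ be non-negative self-adjoint operators on $L^2(G)$ or
$L^2(\R^d)$, with a common domain $\mathsf D$, such that $s\mapsto L_s$ is
$C^1$ with values in $\mathscr L(\mathsf D,L^2)$. Set $M_s:=L_s-h'(s)$. We
assume that, for some $\theta\in(0,1/2)$ and all $\phi\in\mathsf D$,
\begin{align}
|\ip{L_s'\phi}\phi|&\leq\tfrac12\norm{M_s\phi}^2
+\tfrac12h''(s)\norm\phi^2,\label{eq:C1}\\
\norm\phi_{q_*}&\leq C_0\norm\phi^{1-\theta}
\bigl(\sqrt\tau\norm\phi+\norm{M_s\phi}\bigr)^\theta.\label{eq:C2}
\end{align}
Let $\xi$ be adapted, continuous in $L^2\cap L^{q_*}$, and zero on
$[0,2]$. Suppose that, for a cylindrical Wiener process $\widetilde W$,
it is a weak solution to
\begin{equation}\label{eq:C3}
d\xi+L_s\xi\,ds=(\Phi+R)\,ds+\Psi\,d\widetilde W,\qquad
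\norm\Phi+\norm\Psi_{HS}\leq C_0e^{-\kappa s}\norm\xi_{q_*}.
\end{equation}

\begin{prop}\label{pr:Car}
There is $C=C(\kappa,\theta,C_0)$ such that, for $\tau\geq C$, the
following implication holds outside an event of probability at most
$C/\tau$. If
\begin{equation}\label{eq:dec}
\sup_s\norm{\xi(s)}_{q_*}\leq\tau,\qquad
\lim_{s\to\infty}e^{2\tau s}\bigl(\norm{\xi(s)}+\norm{\xi(s)}_{q_*}\bigr)=0,
\end{equation}
then
\[
\norm\xi_{L^2(8,9;L^{q_*})}\leq
Ce^{-8\tau}\bigl(1+\norm{e^{2\tau s}R}_{L^2(\R_+;L^2)}\bigr).
\]
\end{prop}
\begin{proof}
Set $\mu(s):=e^{-\kappa s/2}$, so that $h''=\kappa\tau\mu^2$. Let
$P:=\partial_s+M_s$ and $P^*:=-\partial_s+M_s$, and abbreviate
$H^\alpha(\R;L^2)$ to $H^\alpha$. Fix $\theta<\theta_1<1/2$ and
$1/2<\alpha<1-\theta_1$, and set $\delta:=(\theta_1-\theta)/2$.

\smallskip\noindent\textsc{Step 1.}
Let $I=(0,\ell)$ with $\ell>5$, and let
$X:=H^1_0(I;L^2)\cap L^2(I;\mathsf D)$. For $z\in X$, integration by
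parts gives
\[
\norm{\pm z'+Mz}^2=\norm{z'}^2+\norm{Mz}^2\mp\int_I\ip{M_s'z}z\,ds .
\]
Hence, by \eqref{eq:C1},
\begin{align}
\norm{z'}^2+\tfrac12\norm{Mz}^2+\tfrac12\kappa\tau\norm{\mu z}^2
&\leq\norm{Pz}^2,\label{eq:P}\\
\norm{z'}^2+\tfrac12\norm{Mz}^2
&\leq\norm{P^*z}^2+\tfrac32\tau\norm z^2.\label{eq:P*}
\end{align}
In particular, $P$ is injective on $X$, with closed range in
$L^2(I;L^2)$. Let $\cK$ be the orthogonal projection onto this range
followed by $P^{-1}$. Uniformly in $\ell$ and $\tau$,
\begin{equation}\label{eq:K0}
\sqrt\tau\norm{\mu\cK\eta}+\norm{M\cK\eta}\lesssim\norm\eta .
\end{equation}

Given $\varphi\in L^2(I;L^2)$, let $\zeta:=(\mu\cK)^*\varphi$. Then
$\sqrt\tau\norm\zeta\lesssim\norm\varphi$, and $P^*\zeta=\mu\varphi$
weakly. Take $\chi\in C_c^\infty(I;[0,1])$ with $\chi=1$ on $[1,\ell-1]$
and $|\chi'|\leq2$. Then $P^*(\chi\zeta)=\chi\mu\varphi-\chi'\zeta$
belongs to $L^2$.

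We claim that $\chi\zeta\in X$. The operators $(1+\eps L_s)^{-1}$ commute
with $M_s$, and their derivatives in $s$ are bounded on $L^2$ uniformly
in $\eps\in(0,1)$ and $s\in I$. So $(1+\eps L_s)^{-1}\chi\zeta$ belongs to
$X$, and is bounded there by \eqref{eq:P*}. The claim follows as
$\eps\to0$.

Now \eqref{eq:P*} gives $\norm{\chi\zeta}_{H^1}\lesssim\norm\varphi$. By
duality,
\begin{equation}\label{eq:K1}
\norm{\mu\cK(\chi\eta)}\lesssim\norm\eta_{H^{-1}} .
\end{equation}

\smallskip\noindent\textsc{Step 2.}
Let $z\in L^2(I;L^2)$ be supported in $[2,\ell-2]$, and suppose that
$Pz=\eta\in H^{-\alpha}$ weakly. We show that
\begin{equation}\label{eq:det}
\norm{\mu z}_{L^2L^{q_*}}\lesssim\tau^{-\delta}\norm\eta_{H^{-\alpha}} .
\end{equation}
Let $\eta=\sum_{j\geq0}\eta_j$ be the Littlewood--Paley decomposition in
$s$, and set $z_j:=\cK(\chi\eta_j)$. For $\varphi$ and $\zeta$ as above,
\[
\ip z{\mu\varphi}=\ip z{P^*(\chi\zeta)}=\ip\eta{\chi\zeta}
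=\sum_j\ip{\mu z_j}\varphi ,
\]
so $z=\sum_jz_j$. Inequality \eqref{eq:C2} remains true with $\theta_1$ in
place of $\theta$ and $C_0\tau^{-\delta}$ in place of $C_0$. Together with
\eqref{eq:K0}, \eqref{eq:K1} and H\"older's inequality, this yields
\[
\norm{\mu z_j}_{L^2L^{q_*}}
\lesssim\tau^{-\delta}2^{-j(1-\theta_1)}\norm{\eta_j}
\lesssim\tau^{-\delta}2^{-j(1-\theta_1-\alpha)}\norm\eta_{H^{-\alpha}} .
\]
Summing over $j$ proves \eqref{eq:det}.

\smallskip\noindent\textsc{Step 3.}
Since $\alpha>1/2$, the Dirac masses $\delta_s$ form a bounded continuous
curve in $H^{-\alpha}(\R)$. For $n\geq0$ set
\[
\mathcal I_n:=\int_n^{n+1}\delta_s\otimes e^{h(s)}\Psi(s)\,d\widetilde W(s),
\qquad y_n^2:=\int_n^{n+1}e^{2h}\norm\Psi_{HS}^2\,ds ,
\]
the first being an It\^o integral in the Hilbert space $H^{-\alpha}$. Stop
it when the second integral exceeds $y^2$, and apply the
Burkholder--Davis--Gundy inequality. For all $y,\Lambda>0$ and $m\geq2$,
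this gives
\[
\P\bigl(\norm{\mathcal I_n}_{H^{-\alpha}}>\Lambda y,\ y_n\leq y\bigr)
\leq C_m\Lambda^{-m}.
\]

Under \eqref{eq:dec} we have $y_n\leq C_0\tau e^{2\tau(n+1)}$. We apply
the last bound with $\Lambda=\tau^{\delta/2}(n+1)$ and $y=2^l$, for the
integers $-n\leq l\leq C\tau(n+1)$. If $m$ is large, the probabilities sum
over $n$ and $l$ to $O(1/\tau)$. Outside the union of these events,
\eqref{eq:dec} implies
\[
\norm{\mathcal I_n}_{H^{-\alpha}}\leq\tau^{\delta/2}(n+1)(2y_n+2^{-n})
\qquad\text{for all }n .
\]

Let $z:=e^h\xi$ and $Y:=\norm{\mu z}_{L^2(\R_+;L^{q_*})}$, which is finite
by \eqref{eq:dec}. By \eqref{eq:C3}, $y_n\lesssim e^{-\kappa n/2}Y$ and
$\norm{e^h\Phi}\lesssim Y$. Testing \eqref{eq:C3} against a countable
dense set of deterministic functions shows that, almost surely,
$Pz=e^h(\Phi+R)+\sum_n\mathcal I_n$ weakly.

Apply \eqref{eq:det} to $z$ multiplied by a smooth cutoff that drops from
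$1$ to $0$ on $[\ell-3,\ell-2]$. These cutoffs act on $H^{-\alpha}$ with
uniformly bounded norms, and by \eqref{eq:dec} the commutator with $P$
tends to zero as $\ell\to\infty$. We obtain
\[
Y\lesssim\tau^{-\delta}\norm{e^hR}+\tau^{-\delta/2}(Y+1).
\]
For large $\tau$ the term in $Y$ is absorbed. Since
$\tau s\leq h(s)\leq2\tau s$, the proposition follows.
\end{proof}

\subsection{Backward uniqueness and unique continuation}
Fix a smooth function $\chi_0$ that equals $0$ on $[0,2]$ and $1$ on
$[3,\infty)$.

\begin{prop}\label{pr:BU}
Assume $q>2d-4$. Almost surely, $v(t)=0$ implies $v(t_1)=0$.
\end{prop}
\begin{proof}
Fix $0<\eps<(t-t_1)/9$. Redefine $v(r):=S(r-t)v(t)$ for $r>t$, and set
$\xi(s):=\chi_0(s)v(t_1+\eps s)$. Take $L_s=\eps A$ and $\kappa=1$. Then
\eqref{eq:C1} is trivial and \eqref{eq:C2} is lemma~\ref{lm:cl}. Moreover
\eqref{eq:C3} holds with $R$ supported in $[2,3]$, because $\Phi$ and
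$\Psi$ vanish for $s>(t-t_1)/\eps$.

Apply proposition~\ref{pr:Car} with $\tau=2^j$, and use the
Borel--Cantelli lemma. Almost surely on $\{v(t)=0\}$ we get
$\norm\xi_{L^2(8,9;L^{q_*})}=O(e^{-2\tau})$. Since $\xi$ does not depend
on $\tau$, this gives $v(t_1+8\eps)=0$. Let $\eps\to0$ along a sequence.
\end{proof}

The next result holds for every $q>d$.

\begin{prop}\label{pr:UC}
Let $x_0\in G$. Almost surely, if $v$ is flat at $x_0$, then $v(t)=0$ on
$G$.
\end{prop}
\begin{proof}
\textsc{Step 1.}
Pass to geodesic normal coordinates at $x_0$ for the metric $a^{-1}$, and
multiply $v$ by the square root of the Jacobian. On a ball
$\{|x|<2r_0\}$ the equation keeps its form, with a new bounded $F$ and a
new matrix $a$. By Gauss's lemma and the properties of normal
coordinates,
\begin{equation}\label{eq:Gauss}
a(x)x=x,\qquad|\nabla a(x)|\lesssim\min(|x|,1).
\end{equation}
Taking a convex combination with the identity, we extend $a$ smoothly to
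$\R^d$, so that \eqref{eq:Gauss} persists and $a=I$ outside a compact set.

Let $\psi$ be a smooth cutoff supported in $\{|x|<2r_0\}$ and equal to $1$
on $\{|x|\leq r_0\}$. For a small $\eps\leq\min(1,r_0^2/32)$, to be fixed
independently of $\tau$, set
\[
\rho_s^2:=\frac\eps\tau e^{-s},\qquad
\xi(s,y):=\chi_0(s)\,e^{-sd/4-|y|^2/8}\,(\psi v)(t-\rho_s^2,\rho_sy).
\]
We take $\tau$ so large that $t-\rho_0^2>t_1$. A direct computation using
$a(\rho_sy)y=y$ shows that $\xi$ solves the equation in \eqref{eq:C3},
with a time-changed Wiener process and
\[
L_s=-\dv\bigl(a(\rho_sy)\nabla\bigr)+\frac{|y|^2}{16},\qquad
\Phi=\rho_s^2F\xi,\qquad\Psi e_k=\rho_s\Sigma\,b_k(\rho_sy)\,\xi .
\]
The common domain is $\mathsf D=\{\phi\in H^2(\R^d):|y|^2\phi\in L^2\}$.
H\"older's inequality on $\{|y|<2r_0/\rho_s\}$ gives
$\norm\Phi+\norm\Psi_{HS}\lesssim\rho_s^{1-d/q}\norm\xi_{q_*}$. So
\eqref{eq:C3} holds with $\kappa=(1-d/q)/2$.

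The remainder $R$ collects the derivatives of the two cutoffs. The term
containing $\chi_0'$ is supported in $2\leq s\leq3$. The terms containing
derivatives of $\psi$ are supported in $|y|\geq r_0/\rho_s$, where
\[
e^{2\tau s-|y|^2/8}\leq e^{-r_0^2/(16\rho_s^2)}.
\]
This factor absorbs the powers of $\rho_s$ that come from the change of
variables. Therefore
\begin{equation}\label{eq:R}
\norm{e^{2\tau s}R}_{L^2L^2}\lesssim e^{6\tau}\sup|v|+\norm v_{L^2H^1}.
\end{equation}

\smallskip\noindent\textsc{Step 2.}
We verify \eqref{eq:C1} and \eqref{eq:C2}. The operators $L_s$ are bounded
below by a positive constant, and
\[
\ip{L_s\phi}{|y|^2\phi}=\int|y|^2a(\rho_sy)\nabla\phi\cdot\nabla\phi
+\tfrac1{16}\norm{|y|^2\phi}^2-d\norm\phi^2 .
\]
Together with elliptic regularity, this gives
\begin{equation}\label{eq:ell}
\norm{|y|\nabla\phi}+\norm{|y|^2\phi}+\norm{\nabla^2\phi}
\lesssim\norm{L_s\phi}.
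\end{equation}
By \eqref{eq:Gauss} and \eqref{eq:ell},
\[
|\ip{L_s'\phi}\phi|\lesssim\rho_s^2\norm{|y|\nabla\phi}^2
\lesssim\eps\norm{M_s\phi}^2+\eps\tau e^{-s}\norm\phi^2 .
\]
We now fix $\eps$ so small that \eqref{eq:C1} follows.

Next let $\norm\phi=1$ and $\Lambda:=\sqrt\tau+\norm{M_s\phi}$. Then
$\norm{L_s\phi}\leq3\sqrt\tau\Lambda\leq3\Lambda^2$. Using the quadratic
form of $L_s$ and \eqref{eq:ell}, we find
\[
\norm{\nabla\phi}+\norm{(1+|y|)\phi}+\tau^{-1/2}\norm{\nabla^2\phi}
\lesssim\Lambda .
\]
Write $\phi=\sum_{n\in\mathbb Z^d}\phi_n$, using a partition of unity made
of the integer translates of one test function. Let $M^n$ be $M_s$ with
its coefficients frozen at $y=n$. On the support of $\phi_n$ the leading
coefficients vary by $O(\tau^{-1/2})$, and the potential varies by
$O(1+|y|)$. Hence
\[
\sum_n\norm{M^n\phi_n}^2\lesssim\norm{M_s\phi}^2+\norm{\nabla\phi}^2
+\norm{(1+|y|)\phi}^2+\tau^{-1}\norm{\nabla^2\phi}^2\lesssim\Lambda^2 .
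\]
After a linear change of variables, bounded together with its inverse
uniformly in $n$, the operator $M^n$ becomes $-\Delta-E$ with
$E\leq2\tau$. Lemma~\ref{lm:cl} and H\"older's inequality yield
\[
\norm\phi_{q_*}^2\lesssim\sum_n\norm{\phi_n}_{q_*}^2
\lesssim\sum_n\norm{\phi_n}^{2-2\theta}
\bigl(\sqrt\tau\norm{\phi_n}+\norm{M^n\phi_n}\bigr)^{2\theta}
\lesssim\Lambda^{2\theta},
\]
which is \eqref{eq:C2}.

\smallskip\noindent\textsc{Step 3.}
If $v$ is flat at $x_0$, then
$|\xi(s,y)|\leq C_n\rho_s^n(1+|y|)^ne^{-|y|^2/8}$ for every $n\geq0$. So
\eqref{eq:dec} holds for large $\tau$. Apply proposition~\ref{pr:Car} with
$\tau=2^j$. By \eqref{eq:R} and the Borel--Cantelli lemma, almost surely
flatness implies
\[
\norm\xi_{L^2(8,9;L^{q_*})}=O(e^{-2\tau}).
\]
If $8\leq s\leq9$ and $|\rho_sy|^2<8\eps e^{-9}$, then
$e^{-|y|^2/8}\geq e^{-\tau}$. Were $v(t,x)\neq0$ at a point with
$|x|^2<8\eps e^{-9}$, continuity would bound the same norm below by a
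positive multiple of $e^{-\tau}$. Thus, almost surely, flatness at $x_0$
forces $v(t)$ to vanish on a ball around $x_0$. The radius of this ball
is deterministic, and is bounded below when $x_0$ ranges over a compact
subset of $G$.

Almost surely this holds simultaneously at $x_0$ and at all rational
points of $G$. Let $O$ be the interior of the zero set of $v(t)$, which is
non-empty if $v$ is flat at $x_0$. By lemma~\ref{lm:exp}, $v$ is flat at
every point of $O$. So $O$ contains the balls just found around its
rational points, and is therefore closed in $G$. Since $G$ is connected,
$O=G$.
\end{proof}

\section{Equations with bounded Lipschitz coefficients}\label{sec:Lip}
In this section $f$ and $\sigma$ are bounded and Lipschitz, and
$t\in(t_0,T]$ is fixed.

\subsection{The Malliavin derivative}
By \cite[theorem~3.1]{MQ}, the variables $u(r,x)$ are bounded in
$\mathbb D^{1,2}$, and $Du$ satisfies the linearization of \eqref{eq:0} in
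pointwise mild form, with bounded adapted coefficients $F$ and $\Sigma$.
Precisely, viewing $Du(r,x)$ as an element of $L^2(0,T;L^2)$, the field
$\ip{Du(r,x)}{1_{[0,s]}e_k}$ satisfies \eqref{eq:lin} with
$g=1_{[0,s]}\sigma(u)b_k$. That theorem uses no non-degeneracy assumption.

Minkowski's inequality and the bound
$\norm{S(r)b}_\infty\lesssim r^{-d/(2q)}$ give, for any random field $\phi$,
\[
\sum_k\E\bigl|[S(r)(\phi b_k)](x)\bigr|^2
\lesssim r^{-d/q}\sup_y\E|\phi(y)|^2 .
\]
Since $q>d$, Gronwall's lemma gives uniqueness for \eqref{eq:lin} among
fields with bounded second moments. Consequently, for each $x$, almost
surely,
\[
\ip{Du(t,x)}{1_{[0,s]}e_k}=v_{k,s}(t,x),\qquad
v_{k,s}:=J\bigl(1_{[0,s]}\sigma(u)b_k\bigr).
\]
Define the random closed subset of $G$
\[
\cZ:=\bigl\{x\in G:\ v_{k,s}(t,x)=0\text{ for all }k
\text{ and all }s\in\mathbb Q\cap(0,t)\bigr\}.
\]
If $\P(x\in\cZ)=0$, then $Du(t,x)\neq0$ almost surely. In that case
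$u(t,x)$ has a density, by the criterion of Bouleau and Hirsch \cite{BH}.

\subsection{Non-degeneracy at every point}
Consider the following conditions:
\begin{itemize}
\item[(P1)] $\sigma$ does not change sign, and $Q=BB^*$ preserves positivity;
\item[(P2)] $\sigma$ has no zeros, and $\cR$ contains a non-zero function
$g\geq0$;
\item[(P3)] $\cR=L^q$.
\end{itemize}

\begin{prop}\label{pr:pos}
Under any one of \emph{(P1)--(P3)}, $\cZ$ is almost surely empty.
\end{prop}
\begin{proof}
Let $x\in\cZ$. By linearity and continuity of $J$, we have
$J(1_I\sigma(u)g)(t,x)=0$ for every interval $I\subset(0,t)$ and every
$g\in\cR$. By lemma~\ref{lm:J}(b), we reach a contradiction if we can
choose $I$ and $g$, possibly at random, so that $1_I\sigma(u)g$ is
non-zero and of one sign.

Under (P2) this is immediate. Under (P3), lemma~\ref{lm:act} and
continuity provide an interval $I$ and a ball on whose product
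$\sigma(u)$ has a strict sign. We take for $g$ the indicator of the ball.

Under (P1) we take $I=(0,t)$ and $g=Q1\geq0$. Let $\phi$ be bounded and
zero outside $\{g=0\}$. Since $|Q\phi|\leq\norm\phi_\infty g$, we have
$\norm{B^*\phi}^2=\ip{Q\phi}\phi=0$. Hence $b=0$ a.e.\ on $\{g=0\}$, and
$\sigma(u)g$ is non-zero on $I\times G$ by lemma~\ref{lm:act}.
\end{proof}

\subsection{Non-degeneracy for arbitrary covariance}
By a Lipschitz hypersurface we mean the graph of a Lipschitz function over
a hyperplane of $\R^d$.

\begin{prop}\label{pr:gen}
Assume that $\sigma$ has no zeros or that $q>2d-4$. Then
$\{x\in G:\P(x\in\cZ)>0\}$ is contained in countably many Lipschitz
hypersurfaces.
\end{prop}
\begin{proof}
\textsc{Step 1.}
We show that, almost surely, $v_{k,s}(t)\neq0$ for some $k$ and some
rational $s\in(0,t)$.

If $\sigma$ has no zeros, choose $k$ with $b_k\neq0$. By
lemma~\ref{lm:J}(c), $J(1_{[s,t]}\sigma(u)b_k)(t)\neq0$ for a rational
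$s<t$. This function is the limit of $v_{k,s'}(t)-v_{k,s}(t)$ as
$s'\uparrow t$, which proves the claim.

If $q>2d-4$, lemmas~\ref{lm:act} and~\ref{lm:J}(a) give $k$ and a rational
$s\in(0,t)$ with $v_{k,s}(s)=J(\sigma(u)b_k)(s)\neq0$. The claim follows
from proposition~\ref{pr:BU}, applied to each of the countably many
$v_{k,s}$.

\smallskip\noindent\textsc{Step 2.}
Consider the open convex cones
\[
\Gamma=\{z\in\R^d:\ z\cdot e>m|z-(z\cdot e)e|\},
\]
where $m\geq1$ is an integer and $e$ ranges over a countable dense set of
unit vectors. For $x\in G$ and an integer $l\geq1$, let $E_{\Gamma,l}(x)$
be the event that $x\in\cZ$ and that $\cZ$ contains no point $x+z$ with
$z\in\Gamma$, $|z|<1/l$. This event is measurable, because $\cZ$ is the
common zero set of countably many continuous random functions.

Fix $x$. By step 1 and proposition~\ref{pr:UC}, almost surely some
$v_{k,s}$ is not flat at $x$. The polynomial given by lemma~\ref{lm:exp}
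satisfies $|\pi(z)|\gtrsim|z|^{\deg\pi}$ on one of our cones. So
$v_{k,s}(t,x+z)\neq0$ for all small $z$ in that cone. Consequently, up to
a null set,
\[
\{x\in\cZ\}=\bigcup_{\Gamma,l}E_{\Gamma,l}(x).
\]
The set in the statement is therefore a countable union of sets $N$ with
the following property: for some $\Gamma$, $l$ and $n$, the diameter of
$N$ is less than $1/l$, and $\P(E_{\Gamma,l}(x))>1/n$ for all $x\in N$.

\smallskip\noindent\textsc{Step 3.}
On such a set $N$, define a strict partial order by $x\prec y$ if
$y-x\in\Gamma$. If $x\prec y$, the events $E_{\Gamma,l}(x)$ and
$E_{\Gamma,l}(y)$ are disjoint. Hence every chain has fewer than $n$
elements.

Sort the points of $N$ by the length of the longest chain ending at them.
This splits $N$ into fewer than $n$ classes, none of which contains two
comparable points. The difference $z$ of two points in the same class
satisfies $|z\cdot e|\leq m|z-(z\cdot e)e|$. So each class is the graph of
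an $m$-Lipschitz function on a subset of $e^\perp$, and this function
extends to all of $e^\perp$.
\end{proof}

\section{Reaction-diffusion equations}\label{sec:loc}
We return to locally Lipschitz coefficients and prove the main result.

\begin{thm}\label{thm:main}
Assume hypotheses~\ref{h:1}--\ref{h:3}. For $t\in(0,T]$, let $\cE_t$ be
the set of those $x\in G$ for which the law of $u(t,x)$ is not absolutely
continuous with respect to Lebesgue measure.
\begin{itemize}
\item[\emph{(i)}] If $t\leq t_0$, then $u(t)$ is deterministic and
$\cE_t=G$.
\item[\emph{(ii)}] Let $t>t_0$. Assume that $\sigma$ has no zeros or that
$q>2d-4$, the latter being automatic if $d\leq4$. Then $\cE_t$ is contained
in countably many Lipschitz hypersurfaces. In particular, it is Lebesgue
null and has Hausdorff dimension at most $d-1$.
\item[\emph{(iii)}] If $t>t_0$ and one of \emph{(P1)--(P3)} holds, then
$\cE_t$ is empty.
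\end{itemize}
\end{thm}
\begin{proof}
Part (i) is contained in lemma~\ref{lm:act}. For integers
$n>\sup|\bar u|$, let $f_n$ and $\sigma_n$ be obtained by composing $f$ and
$\sigma$ with the projection of $\R$ onto $[-n,n]$. They are bounded and
Lipschitz. The truncated equation has the same $\bar u$ and the same
$t_0$, and it inherits the assumptions of (ii) or (iii).

Let $u_n$ be its solution and $\cE_t^n$ its exceptional set. We have
$u=u_n$ on the events $\{\sup|u|<n\}$, whose probabilities tend to one. If
$x\notin\bigcup_n\cE^n_t$ and $\mathcal N\subset\R$ is a Borel null set,
then
\[
\P(u(t,x)\in\mathcal N)\leq\P(u_n(t,x)\in\mathcal N)+\P(\sup|u|\geq n)
=\P(\sup|u|\geq n)\longrightarrow0 .
\]
Hence $\cE_t\subset\bigcup_n\cE_t^n$. Propositions~\ref{pr:gen}
and~\ref{pr:pos} now give (ii) and (iii), respectively.
\end{proof}

\begin{rmk}
The assumptions of \cite[theorem~4.1]{MQ} imply $t_0=0$ and (P1), so that
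theorem is contained in (iii). The inclusion is strict. Let
$B=\ip\cdot{e_1}g$, where $g\geq0$ is a non-zero test function. At every
$x$ outside the support of $g$, the Gaussian upper bound for $K$ shows
that the integral in \eqref{eq:small} is $O(e^{-c/\delta})$. Thus
\eqref{eq:small} fails for every $\beta$, whereas (iii) applies.
\end{rmk}

\begin{example}
The dimension $d-1$ in (ii) is optimal, and neither half of (P1) can be
omitted. Let $G$ be the unit ball, $A=-\Delta$ and $f(z)=z-z^3$. Let
$u_0\neq0$ be odd in $x_1$ and zero on $\partial G$, and let
$B=\ip\cdot{e_1}g$. Consider either of the choices
\[
\sigma(z)=1,\quad g(x)=x_1;\qquad\qquad\sigma(z)=z,\quad g(x)=1 .
\]
In the first $\sigma$ is positive, in the second $Q$ preserves
positivity, and in both $t_0=0$. In both cases $-u(t,-x_1,x_2,\dots,x_d)$
solves the same equation as $u$, so the two coincide. Therefore
$u(t,x)=0$ on $G\cap\{x_1=0\}$, and this hypersurface lies in $\cE_t$ for
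every $t$.
\end{example}

\begin{rmk}\label{rmk:gap}
Part (ii) is not proved here when $d\geq5$, $d<q\leq2d-4$ and $\sigma$ has
zeros. The restriction enters only through the cluster bound
\eqref{eq:SS} on $G$, which is used for backward uniqueness. Smith and
Sogge \cite{SS} conjectured that this bound holds with
$r_d=(6d+4)/(3d-4)$; see \cite{SC} for recent work on such bounds, which
we do not use. This value is smaller than $2d/(d-2)$. With it, the proofs
above would give (ii) for all $d$, all $q>d$ and all $\sigma$.
\end{rmk}

\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{AV} G.~Alessandrini and S.~Vessella, \emph{Local behavior of
solutions to parabolic equations}, Comm. Partial Differential Equations
\textbf{13} (1988).

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear
parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968).

\bibitem{AS} D.~G. Aronson and J.~Serrin, \emph{Local behavior of
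solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal.
\textbf{25} (1967).

\bibitem{BR} V.~Barbu and M.~R\"ockner, \emph{Backward uniqueness of
stochastic parabolic like equations driven by Gaussian multiplicative
noise}, arXiv:1409.3692.

\bibitem{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis
on Wiener space}, de Gruyter, 1991.

\bibitem{BS} S.~Bourguin and D.~C. Schwarz, \emph{Densities for
scalar-valued BSDEs via unique continuation and backward uniqueness},
arXiv:2610.02106.

\bibitem{BN} Z.~Brze\'zniak and M.~Neklyudov, \emph{Backward uniqueness
and the existence of the spectral limit for some parabolic SPDEs},
arXiv:0806.0616.

\bibitem{CFG} G.~Cannizzaro, P.~K. Friz and P.~Gassiat, \emph{Malliavin
calculus for regularity structures: the case of gPAM}, J. Funct. Anal.
\textbf{272} (2017).

\bibitem{CH} L.~Chen and J.~Huang, \emph{Regularity and strict positivity
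of densities for the stochastic heat equation on $\R^d$}, arXiv:1902.02382.

\bibitem{Es} L.~Escauriaza, \emph{Carleman inequalities and the heat
operator}, Duke Math. J. \textbf{104} (2000).

\bibitem{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the
continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab.
\textbf{20} (2015).

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Carleman estimates and unique
continuation for second order parabolic equations with nonsmooth
coefficients}, Comm. Partial Differential Equations \textbf{34} (2009).

\bibitem{LL} Z.~Liao and Q.~L\"u, \emph{Strong unique continuation
property for stochastic parabolic equations}, arXiv:1701.02136.

\bibitem{M} C.~Marinelli, \emph{On pointwise Malliavin differentiability
of solutions to semilinear parabolic SPDEs}, arXiv:2201.00053.

\bibitem{MQ} C.~Marinelli and L.~Quer-Sardanyons, \emph{Absolute
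continuity of solutions to reaction-diffusion equations with
multiplicative noise}, Potential Anal. \textbf{57} (2022);
arXiv:1905.08739.

\bibitem{NVW1} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic
evolution equations in UMD Banach spaces}, J. Funct. Anal. \textbf{255}
(2008).

\bibitem{NVW2} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic
maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012).

\bibitem{PZ} E.~Pardoux and T.~Zhang, \emph{Absolute continuity of the law
of the solution of a parabolic SPDE}, J. Funct. Anal. \textbf{112} (1993).

\bibitem{ST} M.~Salins and S.~Tindel, \emph{Regularity of the law of
solutions to the stochastic heat equation with non-Lipschitz reaction
term}, arXiv:2302.10678.

\bibitem{SS} H.~F. Smith and C.~D. Sogge, \emph{On the $L^p$ norm of
spectral clusters for compact manifolds with boundary}, Acta Math.
\textbf{198} (2007).

\bibitem{St} E.~M. Stein, \emph{Harmonic analysis}, Princeton University
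Press, 1993.

\bibitem{SC} \emph{Sharp $L^p$ bounds for spectral clusters on compact
manifolds with boundary}, preprint, arXiv:2612.43610.

\end{thebibliography}
\end{document}
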